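\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Non-vanishing of Asai $L$-functions]{Non-vanishing of Asai $L$-functions at the central point}
\author{Claude}
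\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Li and Z.~Qi recently evaluated the second moment of the central values $L(\As f,1/2)$, where $f$ runs over the Hilbert eigenforms of parallel weight $k$ over a real quadratic field of narrow class number one. Their formula has the error term $O(k^{-1/2+\epsilon})$ and shows that a harmonic proportion $\gg1/\log k$ of these values are nonzero. We reduce the error term to $O(k^{-1+\epsilon})$ and allow a twist by a Hecke eigenvalue. It follows that for every sufficiently large even $k$ the proportion of nonzero central values, counted without weights, is at least $37/64-\epsilon$.
\end{abstract}

\keywords{Asai $L$-functions, non-vanishing, moments, Hilbert modular forms}
\subjclass[2020]{Primary: 11F41, 11F67, 33C10}

\maketitle

\section{Introduction}
Fix a real quadratic field $F$ of discriminant $D$ and narrow class number one, with ring of integers $\OO$. For even $k$, let $H_k$ be the set of normalized Hecke cusp forms of weight $(k,k)$ for $SL_2(\OO)$, so that $|H_k|\asymp k^2$. Asai \cite{Asai} attached to $f\in H_k$ the $L$-function of degree four
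\begin{equation}\label{Asai def}
L(\As f,s)=\zeta(2s)\sum_{n=1}^{\infty}\frac{\lambda_f(n)}{n^s},
\end{equation}
where the sum is over rational integers only. Let $w_f$ be the harmonic weights, normalized to have total mass $1+o(1)$. Luo \cite{Luo} established the mean Lindel\"{o}f bound for the second moment of $L(\As f,1/2)$, and Li and Qi \cite[Theorem 1.1]{LQ} refined it to an asymptotic formula.

\begin{thm}[Li and Qi]\label{LQ thm}
There is a cubic polynomial $P_F$ with leading coefficient $1/3$ such that
\begin{equation}\label{LQ 2mom}
\sum_{f\in H_k}w_fL(\As f,1/2)^2=P_F(\log k)+O(k^{-1/2+\epsilon}).
\end{equation}
\end{thm}

Together with the first moment, this gives a non-vanishing result \cite[Corollary 1.1]{LQ}.

\begin{cor}[Li and Qi]\label{LQ cor}
For every $\epsilon>0$ and all sufficiently large even $k$ one has
\begin{equation}\label{LQ nonvan}
\sum_{\substack{f\in H_k\\ L(\As f,1/2)\neq0}}w_f\ge\frac{3-\epsilon}{\log k}.
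\end{equation}
\end{cor}

All root numbers in this family equal $1$, and almost all central values are expected to be nonzero. The right-hand side of \eqref{LQ nonvan}, however, tends to zero. We prove that a positive proportion, in fact more than a half, of the central values do not vanish.

\begin{thm}\label{main thm}
As $k\to\infty$ through even integers, one has
\begin{equation*}
\#\{f\in H_k:\ L(\As f,1/2)\neq0\}\ge\left(\frac{37}{64}-o(1)\right)|H_k|.
\end{equation*}
\end{thm}

Theorem \ref{main thm} is deduced from a formula for the twisted second moment. To state it, let $\kappa=k-1$ and
\begin{equation}\label{g def}
g(u)=\left(\frac{\sqrt{D}}{4\pi^2}\right)^{u}\frac{\Gamma(1/2+u)\,\Gamma(\kappa+1/2+u)}{\Gamma(1/2)\,\Gamma(\kappa+1/2)}.
\end{equation}
We write $\N\fb$ for the norm of an integral ideal $\fb$, and $[\fb]$ for the least positive integer in it. Define
\begin{equation}\label{eta def}
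\eta_{\fa}(u,v)=\sum_{\substack{mn\fb^2=\fa\\(m,n)=1}}\frac{1}{m^{1/2+u}n^{1/2+v}[\fb]^{1+u+v}},
\end{equation}
where $m,n$ are positive integers and $\fb$ is an integral ideal, and let
\begin{equation}\label{Phi def}
\begin{gathered}
Z(u,v)=\zeta(1+2u)\zeta(1+2v)\zeta(1+u+v),\\
\Phi_{\fa}(u,v)=g(u)g(v)Z(u,v)\eta_{\fa}(u,v).
\end{gathered}
\end{equation}

\begin{thm}\label{2mom thm}
For $\N\fa\le k^{3/2}$ one has
\begin{multline}\label{2mom twisted}
\sum_{f\in H_k}w_f\lambda_f(\fa)L(\As f,1/2)^2\\
=\lim_{u,v\to0}\sum_{\pm,\pm}\Phi_{\fa}(\pm u,\pm v)+O\left(k^{-1+\epsilon}\sqrt{\N\fa}\right).
\end{multline}
\end{thm}

\begin{cor}\label{2mom cor}
There is a cubic polynomial $P_3$, independent of $F$ and with leading coefficient $1/3$, such that
\begin{equation*}
\sum_{f\in H_k}w_fL(\As f,1/2)^2=P_3\bigl(\log(k\sqrt{D})\bigr)+O(k^{-1+\epsilon}).
\end{equation*}
\end{cor}

The error term in Corollary \ref{2mom cor} is $O(|H_k|^{-1/2+\epsilon})$, the size predicted by the recipe of \cite{CFKRS}. See Remark \ref{rem CD} concerning the constant term. Theorem \ref{2mom thm} admits mollifiers of length $k^{\Delta}$ with $\Delta<1/3$, and $37/64$ is the value of $1-(1+\Delta)^{-3}$ at $\Delta=1/3$. We sum the error terms over $\fa$ with absolute values, so this range of $\Delta$ is unlikely to be the best possible. The hypothesis on the class number is the one made in \cite{Luo,LQ}, and we do not remove it.

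For comparison, consider the symmetric square $L$-functions of classical forms of weight $k$, whose conductor is also of size $k^2$. For them Khan \cite{Khan} obtained the proportion $19/27$ with an additional average over the weights. Theorem \ref{main thm} holds for each weight separately.

We now outline the argument. First we evaluate the twisted first moment for twists of any size, and only afterwards do we insert the approximate functional equation for the second $L$-function. Balkanova and Frolenkov \cite{BF} use the same order of operations for symmetric squares. In our case the Petersson formula and Poisson summation produce zero frequencies only for moduli of the form $a\varepsilon$, with $a\in\Z$ and $\varepsilon$ a unit, as was observed for the untwisted moment in \cite[Section 5]{LQ}. These frequencies and the diagonal term together form a single residue.

The nonzero frequencies require a second Poisson summation. This leads to the double Fourier transform of a product
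\begin{equation*}
J_{\kappa}(4\pi a\sqrt{y_1y_2})J_{\kappa}(4\pi b\sqrt{y_1y_2})
\end{equation*}
with smooth weights in $y_1$ and $y_2$. In \cite{LQ} this transform is studied by means of Macdonald's integral and Olver's asymptotic formula, for the $O(k^{\epsilon})$ moduli that occur when $\fa=\OO$. With a twist there are about $\sqrt{\N\fa}$ moduli, and the estimate must be uniform in $a$ and $b$, including the transition ranges of both Bessel functions. We avoid asymptotic expansions by writing the weights as superpositions of decaying exponentials. The double Laplace transform of the product is an elementary function, and three short inequalities give the bound that we need.

The shape and the optimization of the mollifier go back to Soundararajan \cite{Sound}, and we arrange the main terms as Conrey and Snaith \cite{CS} do. The harmonic weights are removed by the method of Kowalski and Michel \cite{KM}.

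Section \ref{sec:prelim} contains the known results that we use. The first twisted moment is treated in Section \ref{sec:1mom} and the Laplace transform in Section \ref{sec:transforms}. These are combined in Section \ref{sec:2mom} to prove Theorem \ref{2mom thm}. We compute the mollified moments in Section \ref{sec:mollified} and derive Theorem \ref{main thm} in Section \ref{sec:proof}.

\section{Notation and preliminaries}\label{sec:prelim}
Throughout, $k$ is even and sufficiently large, and implied constants may depend on $F$ and $\epsilon$. Ideals are nonzero and integral. We write $e(x)=\exp(2\pi ix)$ and $L_f=L(\As f,1/2)$. For $x\in F$ with conjugate $x'$, let
\begin{equation*}
\N x=|xx'|,\qquad \|x\|=\max(|x|,|x'|),\qquad T(x)=\Tr\frac{x}{\sqrt{D}}=\frac{x-x'}{\sqrt{D}}.
\end{equation*}
The map $T$ has kernel $\Q$, and $T(\OO)=\Z$.

Let $\OO^{+}$ be the set of totally positive integers of $F$. Since the narrow class number is one, every totally positive unit is a square, and every ideal has a generator $\nu\in\OO^{+}$. After multiplying by the square of a unit we may suppose that $\nu\asymp\nu'\asymp\sqrt{\N\nu}$. We call such a generator balanced.

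Let $\delta_F\in\OO^{+}$ generate the different $(\sqrt{D})$. A form $f\in H_k$ has the Fourier expansion
\begin{equation*}
f(\tau)=\sum_{\nu\in\OO^{+}}\lambda_f(\nu)(\N\nu)^{\kappa/2}e\bigl(\Tr(\nu\tau/\delta_F)\bigr).
\end{equation*}
The eigenvalues $\lambda_f(\nu)$ are real and depend only on the ideal $(\nu)$. They satisfy
\begin{equation}\label{Hecke}
\lambda_f(\fa)\lambda_f(\fb)=\sum_{\fd|(\fa,\fb)}\lambda_f(\fa\fb\fd^{-2}),
\end{equation}
and $|\lambda_f(\fa)|$ is at most the number of divisors of $\fa$ by \cite{Bla}. With $\langle f,f\rangle$ denoting the Petersson inner product, the harmonic weight is
\begin{equation*}
w_f=\sqrt{D}\left(\frac{D}{16\pi^2}\right)^{\kappa}\frac{\Gamma(\kappa)^2}{\langle f,f\rangle}.
\end{equation*}
For $0\neq c\in\OO$, $\nu\in\OO^{+}$ and $y>0$, put
\begin{equation}\label{J def}
\J_{c,\nu}(y)=J_{\kappa}\left(\frac{4\pi\sqrt{\nu y}}{|c|\sqrt{D}}\right)J_{\kappa}\left(\frac{4\pi\sqrt{\nu'y}}{|c'|\sqrt{D}}\right).
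\end{equation}

\begin{lem}[Petersson formula]\label{lem:Petersson}
For $\mu,\nu\in\OO^{+}$ one has
\begin{multline}\label{Petersson}
\sum_{f\in H_k}w_f\lambda_f(\mu)\lambda_f(\nu)=\mathbf{1}_{(\mu)=(\nu)}\\
+\frac{2\pi^2}{\sqrt{D}}\sum_{0\neq c\in\OO}\frac{\J_{c,\mu\nu}(1)}{\N c}\sum_{x\in(\OO/c)^{\times}}e\left(T\left(\frac{\mu x+\nu\bar{x}}{c}\right)\right).
\end{multline}
\end{lem}
\begin{proof}
The formula is standard (cf.\ \cite{LuoP}). We recall the computation because the powers of $D$ matter below. Average $e(\Tr(\mu\tau/\delta_F))$ in weight $(k,k)$ over the cosets of the group of translations in $PSL_2(\OO)$. By unfolding, the left-hand side of \eqref{Petersson} is $(\N\mu/\N\nu)^{\kappa/2}$ times the $\nu$th Fourier coefficient of this Poincar\'{e} series.

The diagonal matrices contribute $\mathbf{1}_{(\mu)=(\nu)}$. For each pair $\pm c\neq0$ of lower left entries we apply Poisson summation over the lattice $\OO$, which has covolume $\sqrt{D}$. At the first real place, the classical integral \cite[Section 14.2]{IK} with frequencies $\mu/\delta_F$ and $\nu/\delta_F$ gives
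\begin{equation*}
\frac{2\pi i^{-k}}{|c|}\left(\frac{\nu}{\mu}\right)^{\kappa/2}J_{\kappa}\left(\frac{4\pi\sqrt{\mu\nu}}{|c|\delta_F}\right),
\end{equation*}
and the second place gives the conjugate expression. The Kloosterman sum has the phase $\Tr((\mu x+\nu\bar{x})/(c\delta_F))$. Multiplying $c$ by the unit $\sqrt{D}/\delta_F$, we obtain \eqref{Petersson}.
\end{proof}

\begin{rem}\label{rem CD}
The version of \eqref{Petersson} used in \cite{LQ} has no factor $\sqrt{D}$ in the arguments of the Bessel functions. When this factor is included, the two integrals that make up the constant $C_D$ of \cite[Theorem 1.1]{LQ} cancel. For this reason no such constant appears in Corollary \ref{2mom cor}. Our proofs do not use the results of \cite{LQ}.
\end{rem}

For balanced $\mu,\nu$ the smaller argument in $\J_{c,\mu\nu}(1)$ is $O(\N(\mu\nu)^{1/4}/\|c\|)$. Since $|J_{\kappa}(x)|\le\min(1,(ex/2\kappa)^{\kappa})$, it follows that
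\begin{equation}\label{Petersson short}
\sum_{f\in H_k}w_f\lambda_f(\fa)\lambda_f(\fb)=\mathbf{1}_{\fa=\fb}+O(2^{-k})\quad\text{if}\quad\N(\fa\fb)\le k^{15/4}.
\end{equation}

By \cite{Asai} (see also \cite[Section 2.3]{LQ}), the function $g(u)L(\As f,1/2+u)$ is even. It is holomorphic apart from possible simple poles at $u=\pm1/2$, and away from these it is bounded in vertical strips. Let $G(u)=(1-4u^2)\exp(u^2)$ and, for any $\sigma>0$,
\begin{equation}\label{W def}
W(y)=\frac{1}{2\pi i}\int_{(\sigma)}g(u)\zeta(1+2u)y^{-1/2-u}G(u)\frac{du}{u}.
\end{equation}

\begin{lem}\label{lem:AFE}
One has
\begin{equation}\label{AFE}
L_f=2\sum_{m=1}^{\infty}\lambda_f(m)W(m),
\end{equation}
and $y^jW^{(j)}(y)\ll y^{-1/2}(k/y)^{\sigma}$ for all fixed $j\ge0$ and $\sigma>0$. In particular, $L_f$ is real and $L_f\ll k^{1/2+\epsilon}$. Moreover,
\begin{equation}\label{W Laplace}
W(y)=\int_0^{\infty}e^{-2\pi\alpha y}\omega(\alpha)\frac{d\alpha}{\alpha}
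\end{equation}
for a function $\omega$ satisfying
\begin{equation}\label{omega est}
\omega(\alpha)\ll k^{-1/2}\min\left((k\alpha)^{3/4},(k\alpha)^3\right).
\end{equation}
\end{lem}
\begin{proof}
Formula \eqref{AFE} follows as in \cite[Theorem 5.3]{IK}, the poles at $u=\pm1/2$ being cancelled by $G$. The bounds for $W$ follow from
\begin{equation}\label{Gamma ratio}
|\Gamma(\kappa+1/2+u)|\ll k^{\Re u}\,\Gamma(\kappa+1/2),
\end{equation}
which holds for bounded $\Re u$. Euler's integral for the Gamma function gives \eqref{W Laplace} with
\begin{equation*}
\omega(\alpha)=\frac{1}{2\pi i}\int_{(\sigma)}\frac{g(u)\zeta(1+2u)}{\Gamma(1/2+u)}(2\pi\alpha)^{1/2+u}G(u)\frac{du}{u}.
\end{equation*}
Taking $\sigma=1/4$ and $\sigma=5/2$, we get \eqref{omega est}.
\end{proof}

The weights $w_f$ are related to the symmetric square $L$-function
\begin{equation}\label{sym2 def}
L(\sym^2f,s)=\zeta_F(2s)\sum_{\fn}\frac{\lambda_f(\fn^2)}{(\N\fn)^s}=\sum_{\fn}\frac{\rho_f(\fn)}{(\N\fn)^s}.
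\end{equation}
The Rankin--Selberg method and the theorem of Hoffstein and Lockhart \cite{HL} (see \cite[Section 2]{BH} for number fields) give
\begin{equation}\label{w sym2}
w_fL(\sym^2f,1)=\frac{C_F}{\kappa^2},\qquad L(\sym^2f,1)\gg k^{-\epsilon},
\end{equation}
where $C_F>0$ depends only on $F$.

Fix a smooth real function $\psi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. Its Mellin transform $\widetilde{\psi}$ decays rapidly in vertical strips, and its only pole is a simple one at $0$ with residue $1$. For $X=k^{\delta}$ with fixed $0<\delta<1/20$, let
\begin{equation}\label{Omega def}
\Omega_f=\sum_{\fn}\frac{\rho_f(\fn)}{\N\fn}\psi\left(\frac{\N\fn}{X}\right)=\frac{1}{2\pi i}\int_{(1)}L(\sym^2f,1+z)X^z\widetilde{\psi}(z)\,dz.
\end{equation}

\begin{lem}\label{lem:weights}
There is a set $H_k^{*}\subseteq H_k$ with $|H_k\setminus H_k^{*}|\ll k^{1/2}$ such that, uniformly for $f\in H_k^{*}$,
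\begin{equation*}
w_f\Omega_f=(C_F+o(1))\kappa^{-2}.
\end{equation*}
\end{lem}
\begin{proof}
The field $F$ has no nontrivial quadratic Hecke character unramified at all finite places. Hence no form in $H_k$ is a nontrivial twist of itself or of another form in $H_k$. By \cite{GJ} and \cite[Theorem 4.1.2]{Ram}, the lifts $\sym^2f$ are therefore distinct cuspidal representations of $GL_3$ over $F$. Their analytic conductors are $O(k^4)$.

Let $\mathcal{S}$ be a set of cuspidal representations of $GL_3$ over $F$ with analytic conductors at most $\mathcal{Q}$. Humphries and Thorner \cite[Theorem 1.1]{HT} proved that their $L$-functions have in total
\begin{equation*}
\ll\left(|\mathcal{S}|^4(\mathcal{Q}H^2)^{56}\right)^{1-\sigma+\epsilon}
\end{equation*}
zeros in $\Re s\ge\sigma$, $|\Im s|\le H$. We take $H=k$ and $\sigma=1-10^{-3}$. Then all but $O(k^{1/2})$ of the functions $L(\sym^2f,s)$ have no zeros in this region. Let $H_k^{*}$ be the set of the corresponding forms.

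For $f\in H_k^{*}$, the Borel--Carath\'{e}odory and three circles theorems give $\log L(\sym^2f,s)=o(\log k)$ in the region $\Re s\ge1-10^{-4}$, $|\Im s|\le k/2$. We move the contour in \eqref{Omega def} to $\Re z=-10^{-4}$ and use the convexity bound for $|\Im z|>k/2$. This yields
\begin{equation*}
\Omega_f=L(\sym^2f,1)+O\bigl(k^{\epsilon}X^{-10^{-4}}\bigr),
\end{equation*}
and the lemma follows from \eqref{w sym2}.
\end{proof}

The next lemma shows that the limit in \eqref{2mom twisted} exists.

\begin{lem}\label{lem:sym}
Let $A(u,v)=\sum_{i,j}a_{ij}(u+v)^i(uv)^j$ be a symmetric holomorphic function in a polydisc $|u|,|v|<r$, and let $\Phi(u,v)=A(u,v)/(4uv(u+v))$. Then $\sum_{\pm,\pm}\Phi(\pm u,\pm v)$ is holomorphic in this polydisc, and its value at the origin is $2a_{30}+a_{11}$.
\end{lem}
\begin{proof}
The sum has at most simple poles along the lines $u=0$, $v=0$ and $u=\pm v$. It is invariant under the reflection in each of these lines, so it has no poles. Only the terms of degree three in $A$ affect the value at the origin. The term $(u+v)^3$ contributes $2((u+v)^2-(u-v)^2)/(4uv)=2$, and the term $(u+v)uv$ contributes $1$.
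\end{proof}

\section{Explicit formula for the first twisted moment}\label{sec:1mom}
Let
\begin{equation*}
\M_j(\fa)=\sum_{f\in H_k}w_f\lambda_f(\fa)L_f^{\,j}.
\end{equation*}
If $\fa=(r)$ for a positive integer $r$, we put
\begin{equation}\label{MT def}
h_r(u)=g(u)\zeta(1+2u)r^{-1/2-u},\qquad MT(\fa)=\lim_{u\to0}\bigl(h_r(u)+h_r(-u)\bigr).
\end{equation}
For all other ideals we put $MT(\fa)=0$. The only pole of $h_r(u)G(u)/u$ in $|\Re u|\le1$ is at $u=0$. Therefore,
\begin{equation}\label{MT contour}
MT((r))=2W(r)+\frac{2}{2\pi i}\int_{(1)}h_r(-u)G(u)\frac{du}{u}.
\end{equation}

\begin{lem}\label{lem:1mom short}
For $\N\fa\le k^{3/2}$ one has $\M_1(\fa)=MT(\fa)+O(k^{-1}(\N\fa)^{1/4})$.
\end{lem}
\begin{proof}
The terms with $m>k^{9/8}$ in \eqref{AFE} are negligible, and \eqref{Petersson short} applies to the others. It remains to note that the integral in \eqref{MT contour} is $O(\sqrt{r}/k)$ by \eqref{Gamma ratio}.
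\end{proof}

The second moment involves much longer twists. For $\nu\in\OO^{+}$ define
\begin{multline}\label{E def}
E(\nu)=\frac{4\pi^2}{\sqrt{D}}\sum_{0\neq c\in\OO}\frac{1}{\N c}\sum_{x\in(\OO/c)^{\times}}e\left(T\left(\frac{\nu\bar{x}}{c}\right)\right)\\
\times\sum_{\substack{\xi\in T(x/c)+\Z\\ \xi\neq0}}\int_0^{\infty}W(y)\J_{c,\nu}(y)e(\xi y)\,dy.
\end{multline}

\begin{prop}\label{prop:1mom}
Let $\nu=n\nu_0$, where $n$ is a positive integer and $\nu_0\in\OO^{+}$ satisfies $\N\nu_0\le k^{3/2}$. Then
\begin{equation*}
\M_1((\nu))=MT((\nu))+E(\nu)+O(k^{-10}\sqrt{n}).
\end{equation*}
\end{prop}
\begin{proof}
We apply \eqref{AFE} and \eqref{Petersson}. The diagonal term is $2W(r)$ if $(\nu)=(r)$ for a positive integer $r$, and is zero otherwise. The sums over $m$ and $c$ converge absolutely, because $|J_{\kappa}(x)|\le\min(1,x^3)$ and $W$ decays rapidly. The function $W(y)\J_{c,\nu}(y)$ is $O(y^{\kappa-1})$ as $y\to0$, so we may extend it by zero to $y\le0$ and apply Poisson summation in $m$. The nonzero frequencies give $E(\nu)$.

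The frequency $\xi=0$ occurs if and only if $T(x/c)\in\Z$, that is, $x/c\in\Q+\OO$. Since $x$ is coprime to $c$, this means that $c=a\varepsilon$ for a positive integer $a$ and a unit $\varepsilon$, and that $x\equiv\varepsilon x_0$ with $x_0\in(\Z/a\Z)^{\times}$. Writing $\mu=\nu\varepsilon^{-2}$, we find that the zero frequencies contribute
\begin{equation}\label{zero freq}
\frac{4\pi^2}{\sqrt{D}}\sum_{\varepsilon}\sum_{a=1}^{\infty}\frac{1}{a^2}\sum_{x_0\in(\Z/a\Z)^{\times}}e\left(\frac{\bar{x}_0T(\mu)}{a}\right)\int_0^{\infty}W(y)\J_{a,\mu}(y)\,dy.
\end{equation}

We substitute \eqref{W def} with $\sigma=1$. Let $A>0$, $0<\varrho\le1$ and $\Re u=1$. The Weber--Schafheitlin formula \cite[(10.22.56)]{NIST} and Euler's integral \cite[(15.6.1)]{NIST} give
\begin{multline}\label{WS}
\int_0^{\infty}J_{\kappa}(A\sqrt{y})J_{\kappa}(\varrho A\sqrt{y})\frac{dy}{y^{1/2+u}}\\
=\frac{2\varrho^{\kappa}A^{2u-1}}{4^u\,\Gamma(1/2+u)^2}\int_0^1t^{\kappa-1/2-u}\bigl((1-t)(1-\varrho^2t)\bigr)^{u-1/2}dt.
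\end{multline}
Here the case $\varrho=1$ follows by continuity.

First consider the terms of \eqref{zero freq} with $\mu\notin\Z$. For them $\varrho^2=\min(\mu/\mu',\mu'/\mu)$ and $A\ll\varrho^{-1/2}(\N\nu)^{1/4}/a$. The integral over $t$ in \eqref{WS} is at most $1$ in absolute value, so these terms contribute
\begin{equation}\label{irrational terms}
\ll k(\N\nu)^{1/4}\sum_{\varepsilon:\ \mu\notin\Z}\varrho^{\kappa-1/2}.
\end{equation}
The element $\mu_0=\mu/n$ lies in $\OO\setminus\Z$, and hence
\begin{equation*}
\varrho^{-1}-\varrho=\frac{|\mu_0-\mu_0'|}{\sqrt{\N\nu_0}}\ge\sqrt{D}\,k^{-3/4}.
\end{equation*}
As $\pm\varepsilon$ varies, $\mu/\mu'$ runs through a geometric progression whose ratio depends only on $F$. Thus the sum in \eqref{irrational terms} is $O(\exp(-k^{1/4}/2))$, and \eqref{irrational terms} is $O(k^{-10}\sqrt{n})$.

Terms with $\mu\in\Z$ exist only if $(\nu)=(r)$ for a positive integer $r$. In that case $\nu/r$ is the square of a unit, so $\mu=r$ for exactly two values of $\varepsilon$. For these we have $T(\mu)=0$, $\varrho=1$ and $A=4\pi\sqrt{r}/(a\sqrt{D})$. The integral over $t$ in \eqref{WS} equals $\Gamma(2u)\Gamma(\kappa+1/2-u)/\Gamma(\kappa+1/2+u)$, and the sum over $a$ is
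\begin{equation*}
\sum_{a=1}^{\infty}\frac{\varphi(a)}{a^{1+2u}}=\frac{\zeta(2u)}{\zeta(1+2u)}.
\end{equation*}
Hence these terms add up to
\begin{equation}\label{rational terms}
\frac{4\pi}{2\pi i}\int_{(1)}g(u)\left(\frac{4\pi^2}{D}\right)^{u}\frac{\Gamma(2u)\zeta(2u)\,\Gamma(\kappa+1/2-u)}{\Gamma(1/2+u)^2\,\Gamma(\kappa+1/2+u)}\,r^{u-1/2}G(u)\frac{du}{u}.
\end{equation}
The functional equation of the zeta function can be written as
\begin{equation*}
\frac{2\pi\,\Gamma(2u)\zeta(2u)}{\Gamma(1/2+u)}=(2\pi)^{2u}\,\Gamma(1/2-u)\zeta(1-2u).
\end{equation*}
By this identity and \eqref{g def}, the expression \eqref{rational terms} is the second term on the right-hand side of \eqref{MT contour}. Adding the diagonal term, we obtain $MT((\nu))$.
\end{proof}

\section{Integral transforms}\label{sec:transforms}
For $a,b>0$ and complex numbers $z_1,z_2$ with $\alpha_j=\Re z_j>0$, let
\begin{equation*}
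I_{a,b}(z_1,z_2)=\int_0^{\infty}\!\!\int_0^{\infty}J_{\kappa}(4\pi a\sqrt{y_1y_2})J_{\kappa}(4\pi b\sqrt{y_1y_2})\,e^{-2\pi(z_1y_1+z_2y_2)}dy_1dy_2.
\end{equation*}
Since $z_1z_2\notin(-\infty,0]$, there is a number $\vartheta=t+i\phi$ with $t>0$ such that
\begin{equation}\label{theta def}
2ab\cosh\vartheta=a^2+b^2+z_1z_2.
\end{equation}

\begin{lem}\label{lem:I exact}
One has
\begin{equation*}
I_{a,b}(z_1,z_2)=\frac{e^{-\kappa\vartheta}}{8\pi^2ab\sinh\vartheta}.
\end{equation*}
\end{lem}
\begin{proof}
Let $R(\theta)=a^2+b^2-2ab\cos\theta$. By Neumann's addition theorem \cite[Section 11.2]{Wat}, the product of the two Bessel functions equals
\begin{equation*}
\frac{1}{\pi}\int_0^{\pi}J_0\left(4\pi\sqrt{R(\theta)y_1y_2}\right)\cos(\kappa\theta)\,d\theta.
\end{equation*}
For $R\ge0$ one has
\begin{equation*}
\int_0^{\infty}J_0\left(4\pi\sqrt{Ry_1y_2}\right)e^{-2\pi z_1y_1}dy_1=\frac{e^{-2\pi Ry_2/z_1}}{2\pi z_1}.
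\end{equation*}
Integrating over $y_2$ as well, we obtain
\begin{equation*}
I_{a,b}(z_1,z_2)=\frac{1}{4\pi^3}\int_0^{\pi}\frac{\cos(\kappa\theta)\,d\theta}{R(\theta)+z_1z_2}=\frac{1}{8\pi^3ab}\int_0^{\pi}\frac{\cos(\kappa\theta)\,d\theta}{\cosh\vartheta-\cos\theta}.
\end{equation*}
The last integral is a Fourier coefficient of the Poisson kernel and equals $\pi e^{-\kappa\vartheta}/\sinh\vartheta$.
\end{proof}

\begin{lem}\label{lem:I est}
With an absolute implied constant, one has
\begin{equation*}
I_{a,b}(z_1,z_2)\ll\frac{1}{k(\alpha_1|z_2|+\alpha_2|z_1|)}\min\left(1,\frac{(a+b)^2}{|z_1z_2|}\right)\left(1+\frac{k\sqrt{\alpha_1\alpha_2}}{\min(a,b)}\right)^{-4}.
\end{equation*}
\end{lem}
\begin{proof}
For $R\ge0$ we have $|R+z_1z_2|\ge|z_1|\Re(R/z_1+z_2)\ge\alpha_2|z_1|$, and likewise $|R+z_1z_2|\ge\alpha_1|z_2|$. We take $R=R(\phi)$. Since $|\sinh(s+i\phi)|^2=\sinh^2s+\sin^2\phi$ increases with $s\ge0$, it follows that
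\begin{equation*}
\alpha_1|z_2|+\alpha_2|z_1|\le4ab\,|\cosh(t+i\phi)-\cosh(i\phi)|\le4ab\,t\,|\sinh\vartheta|.
\end{equation*}
By Lemma \ref{lem:I exact} and the inequality $1+k\sinh t\le(1+kt)e^t$, for $\kappa\ge10$ we get
\begin{equation}\label{I est1}
I_{a,b}(z_1,z_2)\ll\frac{te^{-\kappa t}}{\alpha_1|z_2|+\alpha_2|z_1|}\ll\frac{e^{-t}(1+k\sinh t)^{-4}}{k(\alpha_1|z_2|+\alpha_2|z_1|)}.
\end{equation}

It remains to bound $t$ from below. First, \eqref{theta def} implies that
\begin{equation}\label{t lower1}
|z_1z_2|\le a^2+b^2+2ab\cosh t\le(a+b)^2e^t.
\end{equation}
Second, $-z_1z_2=v_1^2+v_2^2$ with $v_1=a-b\cosh\vartheta$ and $v_2=ib\sinh\vartheta$. Therefore,
\begin{multline*}
2\alpha_1\alpha_2=\Re(z_1\bar{z}_2)+\Re(z_1z_2)\le|z_1z_2|+\Re(z_1z_2)\\
\le\sum_{j=1}^{2}\left(|v_j|^2-\Re(v_j^2)\right)=2(\Im v_1)^2+2(\Im v_2)^2=2b^2\sinh^2t.
\end{multline*}
The roles of $a$ and $b$ can be interchanged, so
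\begin{equation}\label{t lower2}
\min(a,b)\sinh t\ge\sqrt{\alpha_1\alpha_2}.
\end{equation}
Inserting \eqref{t lower1} and \eqref{t lower2} in \eqref{I est1} proves the lemma.
\end{proof}

Next we sum this bound over all moduli and frequencies. For a balanced $\nu\in\OO^{+}$ and $\alpha_1,\alpha_2>0$, let
\begin{multline}\label{Sigma def}
\Sigma_{\nu}(\alpha_1,\alpha_2)=\sum_{0\neq c\in\OO}\frac{1}{\N c}\sum_{x\in(\OO/c)^{\times}}\ \sum_{\substack{\xi_1\in T(x/c)+\Z\\ \xi_1\neq0}}\\
\times\sum_{\xi_2\in T(\nu\bar{x}/c)+\Z}\left|I_{a,b}(\alpha_1-i\xi_1,\alpha_2-i\xi_2)\right|,
\end{multline}
where $a=\sqrt{\nu}/(|c|\sqrt{D})$ and $b=\sqrt{\nu'}/(|c'|\sqrt{D})$.

\begin{lem}\label{lem:Sigma}
For $0<\epsilon<1$ one has
\begin{equation*}
\Sigma_{\nu}(\alpha_1,\alpha_2)\ll k^{\epsilon}\left(\frac{\sqrt{\N\nu}}{k^2\alpha_1\alpha_2}\right)^{1+\epsilon}\left(1+\frac{1}{k\alpha_2}\right).
\end{equation*}
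\end{lem}
\begin{proof}
Fix $c$. The map $x\mapsto T(x/c)$ is a homomorphism from the additive group $\OO/c$ onto a cyclic group $l^{-1}\Z/\Z$, and each fibre has $\N c/l$ elements. The lattice $l^{-1}\Z$ has at most $2lB$ nonzero points in $[-B,B]$. Consequently, for every $B>0$,
\begin{equation}\label{count}
\#\{(x,\xi_1):\ 0<|\xi_1|\le B\}\le2B\,\N c.
\end{equation}
This is where we use the absence of the zero frequency.

Put $z_j=\alpha_j-i\xi_j$ and split the sum into the ranges
\begin{equation*}
B_1\le|z_1|/\alpha_1<2B_1,\qquad B_2\le|z_2|/\alpha_2<2B_2,
\end{equation*}
where $B_1,B_2\in\{1,2,4,\dots\}$. By \eqref{count}, the number of triples $(x,\xi_1,\xi_2)$ in such a range is $O(\N c\,\alpha_1B_1(1+\alpha_2B_2))$. For each of them $\alpha_1|z_2|+\alpha_2|z_1|\ge\alpha_1\alpha_2(B_1+B_2)$. Let
\begin{equation*}
C=\frac{(\N\nu)^{1/4}}{k\sqrt{\alpha_1\alpha_2}},\qquad Q=\frac{a+b}{\sqrt{\alpha_1\alpha_2}}.
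\end{equation*}
Since $\nu$ is balanced,
\begin{equation*}
\frac{k\sqrt{\alpha_1\alpha_2}}{\min(a,b)}\asymp\frac{\|c\|}{C},\qquad Q\asymp\frac{kC\|c\|}{\N c}.
\end{equation*}
By Lemma \ref{lem:I est}, the contribution of $c$ to \eqref{Sigma def} is
\begin{multline*}
\ll\frac{1}{k}\left(1+\frac{\|c\|}{C}\right)^{-4}\sum_{B_1,B_2}\left(\frac{1}{\alpha_2}+\sqrt{B_1B_2}\right)\min\left(1,\frac{Q^2}{B_1B_2}\right)\\
\ll\frac{1}{k}\left(1+\frac{\|c\|}{C}\right)^{-4}\left(\frac{1}{\alpha_2}+Q\right)\log^2(2+Q).
\end{multline*}

Finally, we sum over $B\le\|c\|<2B$ with $B\in\{1,2,4,\dots\}$. There are $O(B^2)$ such $c$. Each ideal has $O(\log2B)$ generators among them, so the sum of $1/\N c$ over them is $O(\log^22B)$. Hence
\begin{equation*}
\Sigma_{\nu}(\alpha_1,\alpha_2)\ll\sum_{B}\bigl(kB(1+C)\bigr)^{\epsilon}\left(\frac{B^2}{k\alpha_2}+BC\right)\left(1+\frac{B}{C}\right)^{-4}.
\end{equation*}
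The right-hand side is $\ll k^{\epsilon}\min(C^{2+2\epsilon},C^4)(1+1/(k\alpha_2))$, as required.
\end{proof}

\section{The second twisted moment}\label{sec:2mom}
In this section we prove Theorem \ref{2mom thm} and Corollary \ref{2mom cor}. We apply \eqref{AFE} to one factor $L_f$ and then use \eqref{Hecke}. An ideal $\fd$ divides an integer if and only if $[\fd]$ does. Thus
\begin{equation}\label{M2 to M1}
\M_2(\fa)=2\sum_{\fd|\fa}\sum_{n=1}^{\infty}W([\fd]n)\,\M_1((n\nu_{\fd})),
\end{equation}
where $\nu_{\fd}$ is a balanced generator of the integral ideal $[\fd]\fa\fd^{-2}$. Since $[\fd]\le\N\fd$, we have $\N\nu_{\fd}\le\N\fa\le k^{3/2}$. So Proposition \ref{prop:1mom} applies to every term of \eqref{M2 to M1}, and its error terms contribute $O(k^{-8})$ in total.

\subsection{The nonzero frequencies}
\begin{prop}\label{prop:E}
For a balanced $\nu\in\OO^{+}$ with $\N\nu\le k^{3/2}$ and any $d\ge1$ one has
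\begin{equation}\label{E est}
\sum_{n=1}^{\infty}W(dn)E(n\nu)\ll k^{-1+\epsilon}\sqrt{\N\nu}.
\end{equation}
\end{prop}
\begin{proof}
The sum over $\xi$ in \eqref{E def} is a sum over $m$ with its zero frequency removed. As in the proof of Proposition \ref{prop:1mom}, this shows that the sums over $n$ and $c$ converge absolutely. The function $W(y_1)W(dy_2)\J_{c,\nu}(y_1y_2)$, extended by zero outside the positive quadrant, has continuous and rapidly decaying derivatives up to order four. We may therefore apply Poisson summation in $n$. The left-hand side of \eqref{E est} becomes
\begin{equation*}
\frac{4\pi^2}{\sqrt{D}}\sum_{c,x,\xi_1,\xi_2}\frac{1}{\N c}\int_0^{\infty}\!\!\int_0^{\infty}W(y_1)W(dy_2)\J_{c,\nu}(y_1y_2)e(\xi_1y_1+\xi_2y_2)\,dy_1dy_2,
\end{equation*}
with the same ranges of summation as in \eqref{Sigma def}. We insert \eqref{W Laplace} twice. The resulting fourfold integral converges absolutely by \eqref{omega est}, so the expression above is
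\begin{equation*}
\ll\int_0^{\infty}\!\!\int_0^{\infty}|\omega(\alpha_1)\omega(\alpha_2)|\,\Sigma_{\nu}(\alpha_1,d\alpha_2)\frac{d\alpha_1}{\alpha_1}\frac{d\alpha_2}{\alpha_2}.
\end{equation*}
The bound of Lemma \ref{lem:Sigma} decreases in the second variable, so it suffices to treat $d=1$. By \eqref{omega est},
\begin{equation*}
\int_0^{\infty}\frac{|\omega(\alpha)|}{(k\alpha)^{1+\epsilon}}\left(1+\frac{1}{k\alpha}\right)\frac{d\alpha}{\alpha}\ll k^{-1/2},
\end{equation*}
and \eqref{E est} follows.
\end{proof}

The ideal $\fa$ has $O(k^{\epsilon})$ divisors. Hence the terms $E(n\nu_{\fd})$ contribute $O(k^{-1+\epsilon}\sqrt{\N\fa})$ to \eqref{M2 to M1}.

\subsection{The main term}
For positive integers $m,n$, let $\chi_{\fa}(m,n)=1$ if $(m)=n\fa\fd^{-2}$ for some ideal $\fd|(n,\fa)$, and let $\chi_{\fa}(m,n)=0$ otherwise. The remaining part of \eqref{M2 to M1} is
\begin{equation}\label{MT2}
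2\sum_{m,n}\chi_{\fa}(m,n)W(n)MT((m)).
\end{equation}
If $i,j,l$ denote the valuations of $m,n,\fa$ at a prime ideal, then $\chi_{\fa}(m,n)=1$ if and only if at every prime ideal
\begin{equation*}
|i-j|\le l\le i+j,\qquad l\equiv i+j\pmod{2}.
\end{equation*}
Write $m=dm_0$ and $n=dn_0$ with $(m_0,n_0)=1$. The conditions say that $\fa=m_0n_0\fb^2$ for an ideal $\fb$ dividing $d$. Therefore, for $\Re(u+v)>0$,
\begin{equation}\label{chi series}
\sum_{m,n}\frac{\chi_{\fa}(m,n)}{m^{1/2+u}n^{1/2+v}}=\zeta(1+u+v)\,\eta_{\fa}(u,v).
\end{equation}
By \eqref{W def}, \eqref{MT def} and \eqref{chi series}, the sum \eqref{MT2} equals
\begin{equation*}
\frac{2}{2\pi i}\int_{(1)}\Psi(v)G(v)\frac{dv}{v},\qquad\Psi(v)=\lim_{u\to0}\bigl(\Phi_{\fa}(u,v)+\Phi_{\fa}(-u,v)\bigr).
\end{equation*}

We move the contour to $\Re v=-1$. Every $n$ in \eqref{eta def} is at most $\sqrt{\N\fa}$, so by \eqref{Gamma ratio} the new integral is $O(k^{-1+\epsilon}(\N\fa)^{1/4})$. The pole of $g(v)$ at $v=-1/2$ is cancelled by $G(v)$, and we cross only the pole at $v=0$. Since $G$ is even, it contributes the constant term of the Laurent series of $(\Psi(v)+\Psi(-v))G(v)$. By Lemma \ref{lem:sym} this function is holomorphic at $v=0$, and its value there is the limit in \eqref{2mom twisted}. This proves Theorem \ref{2mom thm}.

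To deduce Corollary \ref{2mom cor}, we write the limit for $\fa=\OO$ as the mean value over the torus $|u|=1/\log k$, $|v|=2/\log k$. On this torus Stirling's formula allows us to replace $\Gamma(\kappa+1/2+u)/\Gamma(\kappa+1/2)$ by $k^u$, and similarly for $v$, with a total error $O(k^{-1}\log^3k)$. Lemma \ref{lem:sym} then applies with $A(u,v)=(k\sqrt{D})^{u+v}A_0(u,v)$, where $A_0(0,0)=1$ and $A_0$ depends on neither $k$ nor $F$. Thus $2a_{30}+a_{11}$ is a cubic polynomial in $\log(k\sqrt{D})$ with leading coefficient $1/3$.

\section{Mollified moments}\label{sec:mollified}
Define $\mu_f(n)$ by $L(\As f,s)^{-1}=\sum_n\mu_f(n)n^{-s}$. By \eqref{Asai def} and \eqref{Hecke}, the function $\mu_f$ is multiplicative, and $\sum_j\mu_f(p^j)x^j$ equals
\begin{equation*}
\begin{cases}
1-\lambda_f(p)x+\bigl(\lambda_f(\fp^2)+\lambda_f(\fp'^2)\bigr)x^2-\lambda_f(p)x^3+x^4,&(p)=\fp\fp'\text{ split},\\
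1-\lambda_f(p)x+\lambda_f(p)x^3-x^4,&p\text{ inert},\\
1-\lambda_f(p)x+\lambda_f(p)x^2-x^3,&p\text{ ramified}.
\end{cases}
\end{equation*}
In particular, $\mu_f(n)$ is a linear combination of the eigenvalues $\lambda_f(\fa)$ with $\fa|n$. The coefficients do not depend on $f$, and their absolute values sum to $O(n^{\epsilon})$.

With $\delta$ as in \eqref{Omega def}, let
\begin{equation*}
\Delta=1/3-\delta,\qquad Y=k^{\Delta},\qquad\LL=\log Y.
\end{equation*}
Fix a real polynomial $P(x)=\sum_{j\ge2}p_jx^j$. From now on implied constants may also depend on $P$ and $\delta$. The mollifier is
\begin{equation}\label{mollifier}
M_f=\sum_{n\le Y}\frac{\mu_f(n)}{\sqrt{n}}P\left(\frac{\log(Y/n)}{\LL}\right)=\frac{1}{2\pi i}\int_{(1)}\frac{Y^s\widetilde{P}(s)\,ds}{L(\As f,1/2+s)},
\end{equation}
where $\widetilde{P}(s)=\sum_jp_j\,j!\,\LL^{-j}s^{-j-1}$. For $j=0,1,2$ let
\begin{equation*}
S_j=\sum_{f\in H_k}w_f\Omega_f(L_fM_f)^j.
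\end{equation*}

\begin{prop}\label{prop:mollified}
As $k\to\infty$, one has $S_0=\zeta_F(2)+o(1)$ and
\begin{align}
S_1&=\zeta_F(2)\left(P(1)+\frac{P'(1)}{\Delta}\right)+o(1),\label{S1 asympt}\\
S_2&=\zeta_F(2)\left(\left(P(1)+\frac{P'(1)}{\Delta}\right)^2+\frac{1}{3\Delta^3}\int_0^1P''(x)^2dx\right)+o(1).\label{S2 asympt}
\end{align}
\end{prop}

The proof occupies the rest of this section.

\subsection{Reduction to Euler products}
By \eqref{Hecke}, each of $\Omega_f$, $\Omega_fM_f$ and $\Omega_fM_f^2$ is a linear combination of the eigenvalues $\lambda_f(\fa)$ with $\N\fa\le X^2Y^4\le k^{3/2}$. The absolute values of the coefficients sum to $O(k^{\epsilon}Y)$. We apply \eqref{Petersson short}, Lemma \ref{lem:1mom short} and Theorem \ref{2mom thm}, respectively. Their error terms contribute
\begin{equation*}
\ll k^{-1+\epsilon}XY^3=k^{-2\delta+\epsilon}.
\end{equation*}

The main terms are conveniently written as expectations. Let the angles $\theta_{\fp}$ be independent random variables with the Sato--Tate distribution, and let $\lambda$ be the multiplicative function with $\lambda(\fp^j)=\sin((j+1)\theta_{\fp})/\sin\theta_{\fp}$. Define $L(s)$, $L(\sym^2,s)$, $\Omega$ and $M$ by putting $\lambda$ in place of $\lambda_f$ in \eqref{Asai def}, \eqref{sym2 def}, \eqref{Omega def} and \eqref{mollifier}. The function $\lambda$ satisfies \eqref{Hecke}, and
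\begin{equation*}
\E[\lambda(\fa)\lambda(\fb)]=\mathbf{1}_{\fa=\fb},\qquad\E[\lambda(m)\lambda(n)\lambda(\fa)]=\chi_{\fa}(m,n).
\end{equation*}
It follows at once that $S_0=\E[\Omega]+o(1)=\zeta_F(2)+o(1)$.

For $\Re u,\Re v>1/2$ let
\begin{equation*}
K_1(u)=\E[\Omega ML(1/2+u)],\qquad K_2(u,v)=\E[\Omega M^2L(1/2+u)L(1/2+v)].
\end{equation*}
By \eqref{chi series}, both $K_1(u)/\zeta(1+2u)$ and $K_2(u,v)/Z(u,v)$ are finite Dirichlet series. This continues $K_1$ and $K_2$ to all $u,v$, and by \eqref{MT def} and \eqref{Phi def}
\begin{align}
S_1&=\lim_{u\to0}\sum_{\pm}g(\pm u)K_1(\pm u)+o(1),\label{S1 K}\\
S_2&=\lim_{u,v\to0}\sum_{\pm,\pm}g(\pm u)g(\pm v)K_2(\pm u,\pm v)+o(1).\label{S2 K}
\end{align}

The Euler factors at $p$ of $L(s)$ and $L(s)^{-1}$ begin with
\begin{gather*}
1+\lambda(p)p^{-s}+(\lambda(p^2)+1)p^{-2s},\\
1-\lambda(p)p^{-s}+(\lambda(p)^2-\lambda(p^2)-1)p^{-2s},
\end{gather*}
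respectively. Here $\E[\lambda(p)]=\E[\lambda(p^2)]=0$ and $\E[\lambda(p)^2]=1$. Also $\E[\lambda(\fp^2)]=0$. Comparing Euler factors, we obtain for variables with real parts greater than $1/2$
\begin{equation}\label{ratio1}
\E\left[L(\sym^2,1+z)\frac{L(1/2+u)}{L(1/2+s)}\right]=\frac{\zeta(1+2u)}{\zeta(1+u+s)}A_1(u,s,z)
\end{equation}
and
\begin{multline}\label{ratio2}
\E\left[L(\sym^2,1+z)\frac{L(1/2+u)L(1/2+v)}{L(1/2+s_1)L(1/2+s_2)}\right]\\
=\frac{Z(u,v)\,\zeta(1+s_1+s_2)}{\prod_{j=1}^2\zeta(1+u+s_j)\zeta(1+v+s_j)}A_2(u,v,s_1,s_2,z).
\end{multline}
The functions $A_1$ and $A_2$ are Euler products whose factors are $1+O(p^{-6/5})$ when all variables have real parts at least $-1/10$. They are therefore holomorphic and bounded in that region. At the origin the local factors of $L$ and of $\zeta$ cancel, and only the expectation of the local factor of $L(\sym^2,1)$ remains. By \eqref{sym2 def}, both $A_1$ and $A_2$ take the value $\zeta_F(2)$ at the origin.

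\subsection{Evaluation of the main terms}
By Lemma \ref{lem:sym}, the limit in \eqref{S2 K} is the mean value over the torus
\begin{equation*}
u=U/\LL,\qquad v=V/\LL,\qquad|U|=1,\qquad|V|=2.
\end{equation*}
Similarly, the limit in \eqref{S1 K} is the mean value over $|U|=1$. On this torus
\begin{equation}\label{g Z approx}
g(u)=e^{U/\Delta}+O(\LL^{-1}),\qquad Z(u,v)=\frac{\LL^3(1+O(\LL^{-1}))}{4UV(U+V)}.
\end{equation}

We substitute the integrals \eqref{Omega def} and \eqref{mollifier} in $K_2$, apply \eqref{ratio2}, and move the contours to $\Re s_1=\Re s_2=3/\LL$. By analytic continuation the resulting formula holds for $\Re u,\Re v>-3/\LL$, and so on our torus. On these contours $\widetilde{P}(s_j)\ll\LL^{-2}|s_j|^{-3}$. For $0<\Re s\le1$ we have the classical bounds
\begin{equation*}
\zeta(1+s)^{-1}\ll\min(|s|,|s|^{1/4}),\qquad\zeta(1+s)\ll|s|^{-1}(1+|s|)^{3/2}.
\end{equation*}
They imply that
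\begin{equation}\label{integrand est}
\zeta(1+s_1+s_2)\prod_{j=1}^2\frac{Y^{s_j}\widetilde{P}(s_j)}{\zeta(1+u+s_j)\zeta(1+v+s_j)}\ll\frac{\LL^{-4}}{|s_1s_2(s_1+s_2)|}.
\end{equation}
Moreover,
\begin{equation}\label{inner integral}
\int_{|s_2|\le|s_1|}\frac{|ds_2|}{|s_2(s_1+s_2)|}\ll\frac{\log(\LL|s_1|)}{|s_1|},
\end{equation}
so the integral of the right-hand side of \eqref{integrand est} is $O(\LL^{-3})$.

Next we move the contour in $z$ to $\Re z=-1/10$. Up to an error $O(\LL^{-3}X^{-1/10})$, the quotient $K_2(u,v)/Z(u,v)$ is given by the residue at $z=0$. In this residue we replace $A_2$ by $\zeta_F(2)$ and each factor $\zeta(1+s)$ by $1/s$. This changes the integrand by
\begin{equation*}
O\left(\frac{\min(1,|s_1|+|s_2|)}{\LL^{4}|s_1s_2(s_1+s_2)|}\right),
\end{equation*}
and by \eqref{inner integral} it changes the integral by $O(\LL^{-4}\log^2\LL)$. After the substitution $s_j\mapsto s_j/\LL$ we arrive at
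\begin{equation}\label{K2 model}
\frac{K_2(u,v)}{Z(u,v)}=\frac{\zeta_F(2)}{\LL^3(2\pi i)^2}\int_{(3)}\int_{(3)}\frac{e^{s_1+s_2}\,\widehat{q}(s_1)\widehat{q}(s_2)}{s_1+s_2}\,ds_1ds_2+o(\LL^{-3}),
\end{equation}
where $\widehat{q}(s)=(s+U)(s+V)\sum_jp_j\,j!\,s^{-j-1}$.

Since $P(0)=P'(0)=0$, the function $\widehat{q}$ is the Laplace transform of
\begin{equation*}
q(x)=P''(x)+(U+V)P'(x)+UVP(x).
\end{equation*}
We first integrate in \eqref{K2 model} with $s_1+s_2$ fixed. By Parseval's formula this gives the Laplace transform of $q^2$, and the remaining integration gives $\int_0^1q(x)^2dx$. Together with \eqref{g Z approx}, this shows that
\begin{equation}\label{K2 asympt}
g(u)g(v)K_2(u,v)=\zeta_F(2)\frac{e^{(U+V)/\Delta}}{4UV(U+V)}\int_0^1q(x)^2dx+o(1).
\end{equation}
Let $I_j=\int_0^1P^{(j)}(x)^2dx$. Integrating by parts, we find that
\begin{multline*}
\int_0^1q(x)^2dx=I_2+(U+V)P'(1)^2+(U+V)^2I_1\\
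+2UV\bigl(P(1)P'(1)-I_1\bigr)+(U+V)UVP(1)^2+(UV)^2I_0.
\end{multline*}
We apply Lemma \ref{lem:sym} to $A(U,V)=e^{(U+V)/\Delta}\int_0^1q(x)^2dx$. Its relevant coefficients are
\begin{equation*}
a_{30}=\frac{I_2}{6\Delta^3}+\frac{P'(1)^2}{2\Delta^2}+\frac{I_1}{\Delta},\qquad a_{11}=\frac{2P(1)P'(1)-2I_1}{\Delta}+P(1)^2.
\end{equation*}
By \eqref{S2 K} and \eqref{K2 asympt} we have $S_2=\zeta_F(2)(2a_{30}+a_{11})+o(1)$, which is \eqref{S2 asympt}.

For $K_1$ we use \eqref{ratio1} and the same contours. Replacing $A_1/\zeta(1+u+s)$ by $\zeta_F(2)(u+s)$ changes the integrand by $O(\LL^{-2}|s|^{-2}\min(1,|s|))$, and so it changes the integral by $O(\LL^{-2}\log\LL)$. Hence
\begin{equation*}
g(u)K_1(u)=\zeta_F(2)\,e^{U/\Delta}\,\frac{P'(1)+UP(1)}{2U}+o(1).
\end{equation*}
Inserting this in \eqref{S1 K} gives \eqref{S1 asympt}. Proposition \ref{prop:mollified} is proved.

\section{Proof of Theorem \ref{main thm}}\label{sec:proof}
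For every $f\in H_k$ one has
\begin{equation*}
w_f\ll k^{-2+\epsilon},\qquad\Omega_f\ll k^{\epsilon},\qquad L_fM_f\ll(kY)^{1/2+\epsilon}.
\end{equation*}
Hence the $O(k^{1/2})$ forms outside the set $H_k^{*}$ of Lemma \ref{lem:weights} contribute $O(k^{-1/6+\epsilon})$ to each of $S_0$, $S_1$ and $S_2$. On $H_k^{*}$ the weights $w_f\Omega_f$ are positive and asymptotically equal to one another. Provided that the main term of \eqref{S1 asympt} is nonzero, the Cauchy--Schwarz inequality gives
\begin{multline}\label{CS}
\frac{\#\{f\in H_k^{*}:\ L_f\neq0\}}{|H_k^{*}|}\\
=\frac{1+o(1)}{S_0}\sum_{\substack{f\in H_k^{*}\\L_f\neq0}}w_f\Omega_f\ge\frac{S_1^2}{S_0S_2}-o(1).
\end{multline}

We choose $P$ so that $P''(x)=1+\Delta^{-1}-x$ and $P(0)=P'(0)=0$. Then
\begin{equation*}
P(1)+\frac{P'(1)}{\Delta}=\int_0^1(1+\Delta^{-1}-x)P''(x)\,dx=I_2=\frac{(1+\Delta)^3-1}{3\Delta^3}.
\end{equation*}
By Proposition \ref{prop:mollified}, the right-hand side of \eqref{CS} tends to
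\begin{equation*}
\frac{I_2^2}{I_2^2+I_2/(3\Delta^3)}=1-\frac{1}{(1+\Delta)^3}.
\end{equation*}
Since $|H_k^{*}|\sim|H_k|$ and $\Delta=1/3-\delta$, we conclude that
\begin{equation*}
\liminf_{k\to\infty}\frac{\#\{f\in H_k:\ L(\As f,1/2)\neq0\}}{|H_k|}\ge1-\left(\frac{4}{3}-\delta\right)^{-3}.
\end{equation*}
Letting $\delta\to0$, we obtain the lower bound $1-27/64=37/64$.

\end{document}
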